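\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bl}{\mathbf{l}}
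\newcommand{\mn}[1]{[\![#1]\!]}

\title{Optimal Gaussian approximation of maxima of Wiener functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a vector of $d$ centered Wiener functionals with unit variances, and let $Z$ be a Gaussian vector with the same, possibly singular, covariance matrix. We prove that the Kolmogorov distance between their maxima is at most $C(1+E\max_jZ_j)\,\varepsilon\log d$. Here $C$ is universal and $\varepsilon$ is the largest $L^{4\vee\log d}$ norm of the operator norms of the second Malliavin derivatives. The bound involves no first derivative and no factor $\log(1/\varepsilon)$. For multiple Wiener--It\^o integrals of order $q$, we replace $\varepsilon\log d$ by $(\log d)^{q/2}$ times the largest operator norm of the kernels. Both bounds hold over all rectangles. Both are attained up to constants, for every size of $\varepsilon$ and of the expected Gaussian maximum.

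\medskip
\noindent\textit{Keywords}: Clark--Ocone formula; Log-concavity; Malliavin calculus; Maximum; Second-order Poincar\'e inequality; Stein's method.
\end{abstract}

\section{Introduction}

A natural test for a lead-lag effect between two asset prices rejects when the largest of many sample cross-covariances is large. To calibrate such a test one needs the law of $F_\vee=\max_{j\le d}F_j$, where the $F_j$ are smooth centered functionals of a Gaussian process and $d$ is large. Neighboring coordinates can be strongly correlated, so the covariance matrix may be singular or nearly so. For a centered Gaussian vector $Z$ whose covariance matrix $\mathfrak C$ has diagonal bounded away from zero, Koike \cite[Theorem 2.1]{Koike} proved that
\begin{equation}\label{koike}
\sup_{x\in\R}|P(F_\vee\le x)-P(Z_\vee\le x)|\le C\Delta^{1/3}(\log d)^{2/3},
\end{equation}
where
\begin{equation}\label{Delta}
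\Delta=E\Big[\max_{i,j}|\mathfrak C(i,j)-\langle DF_i,-DL^{-1}F_j\rangle_H|\Big].
\end{equation}
The same theorem contains a variant involving the expected Gaussian maximum. In \cite{Koike}, $\Delta$ is then estimated by fourth cumulants for multiple integrals, and by second Malliavin derivatives for general functionals. Our aim is to find the true order of the approximation error in these two settings.

Two lines of later work bear on this question. The first keeps the quantity $\Delta$. Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK22} improved the right side of \eqref{koike} to $C\sqrt\Delta\log d$, which is sharp in terms of $\Delta$ and $d$. Fang and Koike \cite{FK} obtained the order $\Delta(\log d)(1\vee|\log\Delta|)$ when $\mathfrak C$ is a correlation matrix with smallest eigenvalue bounded away from zero. Fang, Koike, Liu and Zhao \cite{FKLZ} weakened this condition to one on pairs of coordinates.

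To compare these results, suppose that $\mathfrak C=\Cov(F)$ has unit diagonal. Let $\varepsilon$ and $\beta\ge1$ bound the $L^p$ norms of $\|D^2F_j\|_\op$ and $\|DF_j\|_H$, respectively, with $p$ of order $\log d$. Lemma 2.3 of \cite{Koike} gives $\Delta\le C\beta\varepsilon\sqrt{\log d}$. For arbitrary $\mathfrak C$, the bounds of \cite{Koike} and \cite{CCKK22} are then of order
\[
(\beta\varepsilon\log^{5/2}d)^{1/3}\qquad\text{and}\qquad(\beta\varepsilon\log^{5/2}d)^{1/2}.
\]
With $n$ observations one typically has $\varepsilon\asymp n^{-1/2}$, so the rates are $n^{-1/6}$ and $n^{-1/4}$.

The second line concerns sums of independent vectors with arbitrary covariance. Up to logarithms, Gao and Zhang \cite{GZ} reached the rate $n^{-1/3}$, and Lopes and Masini \cite{LM} and Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK26} reached $n^{-1/2}$. He and Cheng \cite{HC} then found the exact order for bounded summands. These results rely on the independence of the summands.

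We obtain the exact order for Wiener functionals. In the setting above, our bound is
\begin{equation}\label{intro}
C(1+EZ_\vee)\,\varepsilon\log d\le C'\varepsilon\log^{3/2}d
\end{equation}
for every covariance matrix. It does not contain $\beta$, and it improves on the bound obtained from \cite{FK} even when $\mathfrak C$ is the identity. We also prove a sharp bound for multiple integrals in terms of operator norms of their kernels.

The outer structure of the proof is that of He and Cheng \cite{HC}. As they do, we use the logistic smoothing of \cite{CCKK26}. We take from them the use of log-concavity of its partial derivatives, the implicit entropy correction, the averaging over thresholds, the estimate on intersections of two faces, and the separate treatment of a short initial interval (the last two build on \cite{CCKK26}). We prove the versions that we need.

Their argument deletes one summand at a time, which is not possible here. Malliavin integration by parts instead produces derivatives of the test function in the random directions $DF$. The second moment matrix of $DF$ need not be dominated by any fixed multiple of $\Cov(F)$, because a linear combination of the $F_j$ can have a small variance and a much larger derivative. We therefore iterate the Clark--Ocone formula indefinitely. This replaces $DF$ by its conditional expectations, whose second moments integrate exactly to $\Cov(F)$. To sum the resulting series, we control derivatives of all orders of the test function by a single quadratic form. These steps, Lemmas \ref{analytic} and \ref{domination} and Proposition \ref{key}, are the main new ingredients.

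Section \ref{sec:main} states the results, and Section \ref{sec:qf} applies them to quadratic forms and the lead-lag test. Appendix \ref{sec:prelim} develops the Gaussian and analytic tools. Appendix \ref{sec:proofs} contains the proofs.

\section*{Notation}

Let $d\ge2$. The vector $Z$ is centered Gaussian in $\R^d$ with covariance matrix $\mathfrak C$, and
\[
\underline\sigma^2=\min_j\mathfrak C(j,j)>0,\qquad a_d=E\max_j\frac{Z_j}{\sqrt{\mathfrak C(j,j)}}\in\big[0,\sqrt{2\log d}\big].
\]
We write $x_\vee=\max_jx_j$ and $\one=(1,\dots,1)^\top$. Inequalities between vectors are coordinatewise. Put
\[
\rho(F,Z)=\sup_{b\in\R^d}|P(F\le b)-P(Z\le b)|.
\]
This dominates the left side of \eqref{koike}.

The Euclidean and Frobenius norms are denoted by $|\cdot|$, and the $\ell^1$ and $\ell^\infty$ norms by $|\cdot|_1$ and $|\cdot|_\infty$. We set $\|\xi\|_p=(E|\xi|^p)^{1/p}$. For $d\times d$ matrices, $\langle Q,M\rangle=\sum_{j,k}Q_{jk}M_{jk}$ and $\preceq$ is the Loewner order. For a matrix $m$ with $d$ rows, $Q[m]=\tr(m^\top Qm)$. The Jacobian of a vector field $X$ is $(\nabla X)_{jk}=\partial_kX_j$. The letters $C,c$ denote positive constants, which are universal unless stated otherwise.

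We fix an isonormal Gaussian process over a real separable Hilbert space $H$. As in \cite{NP,Nualart}, $D$ is the Malliavin derivative, $\mathbb D_{k,p}$ are the Sobolev spaces, $I_k$ is the $k$th multiple integral, $\otimes_r$ is the $r$th contraction, and $L^{-1}$ is the pseudo-inverse of the Ornstein--Uhlenbeck operator.

\section{Main results}\label{sec:main}

In this section $F=(F_1,\dots,F_d)^\top$ has centered coordinates in $\mathbb D_{1,2}$, and
\[
\Delta_0=\max_{i,j}|\mathfrak C(i,j)-E[F_iF_j]|.
\]
We first record what can be obtained from \eqref{Delta} alone.

\begin{proposition}\label{first-order}
We have $\rho(F,Z)\le10\,\underline\sigma^{-1}(1+a_d)\sqrt{\Delta\log(8d)}$.
\end{proposition}

\begin{rmk}
This implies both parts of \cite[Theorem 2.1]{Koike}. It is only a small refinement of the bound in \cite{CCKK22}, obtained by keeping the Gaussian width as in \cite{CCKK26}. By Proposition \ref{lower}(c), no better bound holds in terms of $\Delta$, $a_d$ and $d$.
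\end{rmk}

Our main theorem uses second derivatives. For $F_1,\dots,F_d\in\mathbb D_{2,2}$, put
\[
\varepsilon_p=\max_j\big\|\,\|D^2F_j\|_\op\big\|_p .
\]

\begin{theorem}\label{main}
There is a universal constant $C$ such that, if $F_1,\dots,F_d\in\mathbb D_{2,2}$, then
\begin{equation}\label{eq:main}
\rho(F,Z)\le\frac{C(1+a_d)}{\underline\sigma}\Big\{\varepsilon_{4\vee\log d}\,\log d+\sqrt{\Delta_0\log d}\Big\}.
\end{equation}
More generally, for every $p\ge4$ one may replace $\varepsilon_{4\vee\log d}$ by $d^{C/p}\varepsilon_p$.
\end{theorem}

\begin{rmk}
For $\mathfrak C=\Cov(F)$ this is a second-order Poincar\'e inequality in the sense of \cite{Ch09,NPR}. The inequalities of those papers, like \cite[Lemma 2.3]{Koike}, also contain a moment of $\|DF_j\|_H$ divided by the standard deviation of $F_j$. That ratio is at least one and can be arbitrarily large.
\end{rmk}

For multiple integrals of order at least three, $\|D^2F_j\|_\op$ is random, and its moments can contain logarithms of the sample size. The next result avoids them. For $f\in H^{\odot k}$ with $k\ge2$, let $\|f\|_\op$ be the largest, over $1\le r\le k-1$, of the operator norms of the maps $H^{\otimes r}\ni u\mapsto f\otimes_ru\in H^{\otimes(k-r)}$.

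\begin{theorem}\label{chaos}
Let $q\ge2$ and $F_j=\sum_{k=1}^qI_k(f_{j,k})$ with $f_{j,k}\in H^{\odot k}$. Then
\[
\rho(F,Z)\le\frac{C_q(1+a_d)}{\underline\sigma}\Big\{\max_j\sum_{k=2}^q\|f_{j,k}\|_\op(\log d)^{k/2}+\sqrt{\Delta_0\log d}\Big\},
\]
where $C_q$ depends only on $q$.
\end{theorem}

\begin{rmk}
If $F_j=I_q(f_j)$, then $\|f_j\|_\op^4\le\max_{1\le r<q}\|f_j\otimes_rf_j\|^2\le\kappa_4(F_j)$, where $\kappa_4$ is the fourth cumulant \cite[Lemma 5.2.4]{NP}. So Theorem \ref{chaos} contains the fourth moment bound of order $\max_j\kappa_4(F_j)^{1/4}(\log d)^{(q+1)/2}$ that follows from \cite{CCKK22} and \cite[Lemma 2.2]{Koike}. It can be much smaller. For $f=n^{-1/2}\sum_{i\le n}e_i^{\otimes q}$ with orthonormal $e_i$, we have $\|f\|_\op=n^{-1/2}$, whereas $\kappa_4^{1/4}\asymp n^{-1/4}$.
\end{rmk}

\begin{rmk}\label{abs}
Applied to $(F,-F)$, the three results hold over all rectangles, and in particular for $\max_j|F_j|$. In that case $a_d$ is defined with $|Z_j|$ in place of $Z_j$.
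\end{rmk}

The bounds are sharp already for the maximum.

\begin{proposition}\label{lower}
There are $c>0$ and $d_0$ with the following property. Let $d\ge d_0$, let $1\le k\le\sqrt d$ be an integer, and let $\varepsilon>0$. In each case below there are $F$ and $Z$ with $\mathfrak C(j,j)=1$ for all $j$, $1+a_d\asymp\sqrt{\log(ek)}$, and
\[
\sup_{x\in\R}|P(F_\vee\le x)-P(Z_\vee\le x)|\ge c\min\{1,(1+a_d)\eta\}.
\]
\begin{enumerate}
\item[(a)] For given $p\ge4$: $\Delta_0=0$, $\varepsilon_p\le\varepsilon$, and $\eta=d^{1/(6p)}\varepsilon\log d$.
\item[(b)] For given $q\ge2$: $\Delta_0=0$, $F_j=I_q(f_j)$ with $\|f_j\|_\op\le\varepsilon$, and $\eta=\varepsilon(\log d)^{q/2}$.
\item[(c)] $F$ is Gaussian, $\Delta=\Delta_0\le\varepsilon^2$, and $\eta=\varepsilon\sqrt{\log d}$.
\end{enumerate}
The constants are universal in (a) and (c), and depend only on $q$ in (b).
\end{proposition}

\begin{rmk}
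Part (a) also shows that moments of order $\log d$ are needed in \eqref{eq:main}. For smaller $p$, we do not determine the best constant in the exponent of $d^{C/p}$.
\end{rmk}

\section{Maxima of quadratic forms and the lead-lag test}\label{sec:qf}

Let $\xi$ be a centered Gaussian vector with covariance matrix $\Sigma_\xi$, and let $Q_1,\dots,Q_d$ be symmetric matrices. The second derivative of $F_j=\xi^\top Q_j\xi-E[\xi^\top Q_j\xi]$ is the constant matrix $2\Sigma_\xi^{1/2}Q_j\Sigma_\xi^{1/2}$. Theorem \ref{main} and Remark \ref{abs} therefore give the following.

\begin{corollary}\label{qf}
The Kolmogorov distance between $F_\vee$ and $Z_\vee$, and that between $\max_j|F_j|$ and $\max_j|Z_j|$, are at most
\[
C\underline\sigma^{-1}\Big\{\max_j\|\Sigma_\xi^{1/2}Q_j\Sigma_\xi^{1/2}\|_\op\log^{3/2}d+\sqrt{\Delta_0}\log d\Big\}.
\]
\end{corollary}

\begin{rmk}
Consider the lead-lag statistics $(F_n(\theta))_{\theta\in\mathcal G_n}$ of \cite[Section 4.1]{Koike}, under assumptions [A1]--[A2] of that paper, with sampling mesh $r_n$. The proof of Proposition 4.1 there shows that the variances are bounded below and that the operator norms above are $O(\sqrt n\,r_n)$. By Corollary \ref{qf}, the approximation error is $O(\sqrt n\,r_n\log^{3/2}\#\mathcal G_n)$. So the hypothesis $nr_n^2\log^6\#\mathcal G_n\to0$ of that proposition can be weakened to $nr_n^2\log^3\#\mathcal G_n\to0$.
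\end{rmk}

\appendix
\section*{Appendix}

\section{Preliminaries}\label{sec:prelim}

From now on $\Lambda=4\vee\log d$.

\subsection{Standard facts}

Let $G$ be a standard Gaussian vector and $B$ a Brownian motion in $\R^N$. For $p\ge2$, weakly differentiable $u$ and adapted $\xi$,
\begin{equation}\label{pisier}
\|u(G)-Eu(G)\|_p\le C\sqrt p\,\|\nabla u(G)\|_p,\qquad
\Big\|\int_0^1\langle\xi_t,dB_t\rangle\Big\|_p^2\le Cp\int_0^1\|\xi_t\|_p^2dt;
\end{equation}
see \cite{Pisier} and \cite[Proposition 4.2]{BY}. If $\xi^1,\dots,\xi^n$ are adapted and $|\xi^i_t|\le\bar\xi_t$, then
\begin{equation}\label{maximal}
E\max_{i\le n}\Big|\int_0^1\langle\xi^i_t,dB_t\rangle\Big|^2\le C\log(2n)\int_0^1E\bar\xi_t^2\,dt .
\end{equation}
Indeed, by It\^o's formula the squared $\ell^r$ norm of the vector of integrals has drift at most $(r-1)n^{2/r}\bar\xi_t^2$, and one takes $r=2\vee\log n$.

We use three further known results.
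\begin{itemize}
\item The convolution of a bounded log-concave function with a Gaussian law is log-concave \cite{Prekopa}.
\item If the covariance matrices of two centered Gaussian vectors in $\R^d$ differ entrywise by at most $\eta$, their expected maxima differ by at most $2\sqrt{\eta\log d}$ \cite{Ch05}.
\item Suppose that real random variables $Y,\Gamma$ satisfy $E[Yu(Y)]=E[\Gamma u'(Y)]$ for all $u\in C^1$ with bounded derivative. Then the total variation distance from the law of $Y$ to $N(0,1)$ is at most $2E|\Gamma-1|$ \cite[Chapters 3 and 5]{NP}.
\end{itemize}

\subsection{Gaussian orthant probabilities}

In the rest of this appendix $Z\sim N(0,\Sigma)$, where $\Sigma$ is a nonsingular correlation matrix. Put $g=1+EZ_\vee$, $\theta_{jl}=\arccos\Sigma_{jl}$ and $\Phi(b)=P(Z\le b)$. Subscripts on $\Phi$ denote partial derivatives, and $\phi$ is the standard normal density. The next lemma uses Nazarov's geometric argument \cite{Nazarov}; see \cite{FKLZ,CCKK26,HC} for related estimates.

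\begin{lemma}\label{orthant}
(a) We have $\sum_j\Phi_j\le g$. Consequently, also for singular $\Sigma$,
\begin{equation}\label{anti}
P(0<(Z-b)_\vee\le t)\le gt\qquad(b\in\R^d,\ t>0).
\end{equation}
(b) For every symmetric matrix $M$,
\[
\langle\nabla^2\Phi,M\rangle=-\sum_jM_{jj}b_j\Phi_j+\sum_{j<l}\{2M_{jl}-\Sigma_{jl}(M_{jj}+M_{ll})\}\Phi_{jl}.
\]
(c) We have $0\le\Phi_j\le\phi(b_j)$, and $0\le\Phi_{jl}\le\phi(b_j)/\sin\theta_{jl}$ for $j\ne l$. Moreover,
\begin{align*}
\sum_j|b_j|\Phi_j&\le10\sqrt\Lambda\sum_j\Phi_j+Cd^{-20},\\
\sum_{j<l}\theta_{jl}\sin\theta_{jl}\,\Phi_{jl}&\le C\Lambda P(0<(Z-b)_\vee\le\Lambda^{-1/2})+Cd^{-20}.
\end{align*}
\end{lemma}

\begin{proof}
The event $E_j=\{Z_l-\Sigma_{jl}Z_j<b_l-\Sigma_{jl}b_j\text{ for all }l\ne j\}$ is independent of $Z_j$, and
\[
\Phi_j=\phi(b_j)P(E_j)=E[Z_j;E_j\cap\{Z_j>b_j\}].
\]
On $E_j\cap\{Z_j>b_j\}$, the index $j$ is the unique maximizer of $Z-b$. So these events are disjoint, and $\sum_j\Phi_j\le E(Z_\vee)_+\le g$. Integration gives \eqref{anti}, and the singular case follows by approximation. Differentiating $\phi(b_j)P(E_j)$ gives $\Phi_{jj}=-b_j\Phi_j-\sum_{l\ne j}\Sigma_{jl}\Phi_{jl}$, which proves (b). The first sum in (c) is bounded by separating the indices with $|b_j|>10\sqrt\Lambda$.

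Write $Z_i=\langle v_i,G\rangle$ with unit vectors $v_i\in\R^d$, and let $K=\{z:\langle v_i,z\rangle\le b_i\text{ for all }i\}$. Let $z_{jl}$ be the point in the span of $v_j,v_l$ at which the $j$th and $l$th constraints are equalities. Let $P_{jl}$ be the conditional probability of the other constraints given $Z_j=b_j$ and $Z_l=b_l$. Then
\[
\sin\theta_{jl}\,\Phi_{jl}=(2\pi)^{-1}e^{-|z_{jl}|^2/2}P_{jl}\le\phi(b_j).
\]
The pairs with $|z_{jl}|>10\sqrt\Lambda$ contribute at most $Cd^{-20}$ to the second sum.

For any other pair, let $S_{jl}$ consist of the points $z+u$, where $z\in K$ has exactly the constraints $j,l$ active, $u$ lies in the cone generated by $v_j,v_l$, and $0<|u|\le\Lambda^{-1/2}$. The point of $K$ nearest to $z+u$ is $z$, so these sets are disjoint. Also, $G\in S_{jl}$ implies $0<(Z-b)_\vee\le\Lambda^{-1/2}$. The vectors $u$ fill a sector of area $\theta_{jl}/(2\Lambda)$, on which $|z_{jl}+u|^2\le|z_{jl}|^2+21$. Hence $P(G\in S_{jl})\ge c\Lambda^{-1}\theta_{jl}\sin\theta_{jl}\,\Phi_{jl}$. Summing over the pairs completes the proof.
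\end{proof}

\subsection{Logistic smoothing}

Fix $h>0$. Following \cite{CCKK26}, put $\pi_0(x)=(1+\sum_{j=1}^de^{x_j/h})^{-1}$ and $\pi_j(x)=e^{x_j/h}\pi_0(x)$. Let $\tau_j=h\log(\zeta_j/\zeta_0)$, where $\zeta_0,\dots,\zeta_d$ are independent standard exponential variables, independent of everything else. Conditioning on $\zeta_0$ gives $\pi_0(x)=P(x\le\tau)$. Each $\tau_j/h$ has the standard logistic law. For $0\le s\le1$ define
\begin{equation}\label{rep}
\varphi_s(x)=1-E\pi_0(x+\sqrt sZ)=P((x+\sqrt sZ-\tau)_\vee>0),\qquad \psi_j=\partial_j\varphi_s,\qquad\Psi=\sum_j\psi_j .
\end{equation}
Then $\partial_s\varphi_s=\frac12\langle\nabla^2\varphi_s,\Sigma\rangle$ and $\psi_j(x)=h^{-1}E(\pi_0\pi_j)(x+\sqrt sZ)$. For $s>0$ we also have $\varphi_s(x)=1-E\Phi((\tau-x)/\sqrt s)$. By Lemma \ref{orthant} and the identity $\partial_l\pi_i=h^{-1}\pi_i(1_{\{i=l\}}-\pi_l)$,
\begin{equation}\label{basic}
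0<\psi_j\le(2\pi s)^{-1/2},\qquad\Psi\le gs^{-1/2},\qquad\sum_l|\partial_l\psi_j|\le3\psi_j/h .
\end{equation}
These bounds and the next lemma remain valid for singular $\Sigma$. The lemma is a form of the smoothing inequality of \cite{BR}.

\begin{lemma}\label{unsmooth}
For every random vector $F$,
\[
\rho(F,Z)\le2\sup_b|E\varphi_0(F-b)-\varphi_1(-b)|+4gh\log(8d).
\]
\end{lemma}

\begin{proof}
Put $u(b)=P(F\le b)-P(Z\le b)$ and $w=h\log(8d)$. The supremum in the statement is $\sup_b|Eu(b+\tau)|$. The event $|\tau|_\infty\le w$ has probability $\alpha\ge3/4$. On this event, monotonicity and \eqref{anti} give $\pm u(b\pm w\one+\tau)\ge\pm u(b)-2gw$. Off it we use $|u|\le\rho(F,Z)$. Thus the supremum is at least $(2\alpha-1)\rho(F,Z)-2gw$.
\end{proof}

The following is a pointwise counterpart of \cite[Lemma 3.2]{HC}.

\begin{lemma}\label{direction}
Let $h\Lambda\le1$ and $d^{-8}\le s\le1$. Suppose that $Y\in\R^d$ satisfies $|Y_j+Y_l|\le\sqrt{\Lambda(1+\Sigma_{jl})}+h\Lambda$ for all $j,l$. Then $|Y^\top\nabla\Psi(x)|\le C\mathcal R(x)$, where
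\[
\mathcal R(x)=1+\frac{\Lambda}{\sqrt s}\Psi(x)+\frac{\Lambda^{3/2}}sP\big(0<(x+\sqrt sZ-\tau)_\vee\le\sqrt{s/\Lambda}\big)\le Cd^{10}.
\]
\end{lemma}

\begin{proof}
Evaluate the derivatives of $\Phi$ at $b=(\tau-x)/\sqrt s$. Lemma \ref{orthant}(b) with $M=(Y\one^\top+\one Y^\top)/2$ gives, for any $Y$,
\[
sY^\top\nabla\Psi=E\sum_jY_jb_j\Phi_j-E\sum_{j<l}(1-\Sigma_{jl})(Y_j+Y_l)\Phi_{jl}.
\]
For $Y=\one$, this identity and \eqref{basic} yield
\[
2E\sum_{j<l}(1-\Sigma_{jl})\Phi_{jl}\le E\sum_j|b_j|\Phi_j+3s\Psi/h .
\]
For $Y$ as in the statement, $|Y|_\infty\le C\sqrt\Lambda$. Since $(1-\cos\theta)\sqrt{1+\cos\theta}\le\theta\sin\theta$ on $[0,\pi]$, we obtain
\[
s|Y^\top\nabla\Psi|\le C\sqrt\Lambda\,E\sum_j|b_j|\Phi_j+\sqrt\Lambda\,E\sum_{j<l}\theta_{jl}\sin\theta_{jl}\,\Phi_{jl}+2s\Lambda\Psi .
\]
Now apply Lemma \ref{orthant}(c) and $E\sum_j\Phi_j=\sqrt s\,\Psi$. The bound on $\mathcal R$ follows from \eqref{basic}.
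\end{proof}

\subsection{Derivatives of all orders}

Let $|\cdot|_*$ denote the absolute value of a scalar, the Euclidean norm of a vector, or the trace norm of a matrix. For a smooth function $u$ on $\R^d$ with values of one of these types, put
\[
\mn u_{x,r}=\sum_{n\ge0}\frac{r^n}{n!}\sum_{l_1,\dots,l_n=1}^d|\partial_{l_1}\cdots\partial_{l_n}u(x)|_* .
\]
This is a weighted $\ell^1$ norm of the formal Taylor series at $x$. It is therefore submultiplicative for products with scalar functions and for outer products of vectors. Since $n2^{1-n}\le1$,
\begin{equation}\label{cauchy}
\sum_k\mn{\partial_ku}_{x,r/2}\le r^{-1}\mn u_{x,r}.
\end{equation}
Substituting one formal series into another shows that
\begin{equation}\label{compose}
\mn{u\circ y}_{x,r'}\le\mn u_{y(x),r}\qquad\text{if }\max_j\mn{y_j-y_j(x)}_{x,r'}\le r .
\end{equation}
The same holds when the sums defining $\mn{\cdot}_{x,r'}$ are cut off at a fixed order.

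For a positive function $u$, define
\[
\cI(u)=\nabla u\nabla u^\top/u,\qquad\cK(u)=-u\nabla^2\log u,\qquad\cJ(u)=\cI(u)+\cK(u)=2\cI(u)-\nabla^2u .
\]
If $u$ is log-concave, then $\cK(u)\succeq0$. As $\nabla^2u=\cI(u)-\cK(u)$, we then have
\begin{equation}\label{zero-order}
|m^\top\nabla u|^2\le u\,\cJ(u)[m],\qquad|m^\top\nabla^2u\,m|_*\le\cJ(u)[m].
\end{equation}
As in \cite{HC}, we use the forms $\cI_j=\cI(\psi_j)$, $\cJ_j=\cJ(\psi_j)$ and their sums $\cI,\cJ$ over $j$. Note that $\cJ=2\cI-\nabla^2\Psi$.

\begin{lemma}\label{analytic}
Let $r=h/20$. Then $\cJ_j\succeq\cI_j\succeq0$, and for all $x$ and all matrices $m$ with $d$ rows,
\begin{gather*}
\mn{\psi_j-\psi_j(x)}_{x,r}\le\tfrac12\psi_j(x),\qquad
\mn{m^\top\nabla\psi_j}_{x,r}^2\le4\psi_j(x)\cJ_j(x)[m],\\
\mn{m^\top\nabla^2\psi_j\,m}_{x,r}\le2\cJ_j(x)[m].
\end{gather*}
Moreover, for $0<s\le1$,
\begin{equation}\label{crudeJ}
\langle\cI_j,\Sigma\rangle\le Cs^{-5/4}\psi_j^{1/2},\qquad\langle\cJ,\Sigma+h^2\Id\rangle\le Cd^2s^{-3/2}.
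\end{equation}
\end{lemma}

\begin{proof}
The first part does not use the normalization of $Z$, so by scaling we take $h=1$ there. For a multi-index $\nu=(\nu_0,\dots,\nu_d)$ of degree $k\ge2$, put $u_\nu(x)=E\pi^\nu(x+\sqrt sZ)$, where $\pi^\nu=\prod_i\pi_i^{\nu_i}$. These functions are log-concave by Pr\'ekopa's theorem, and $\psi_j=u_{e_0+e_j}$. They satisfy
\begin{equation}\label{urn}
\sum_{l=0}^du_{\nu+e_l}=u_\nu,\qquad\partial_lu_\nu=\nu_lu_\nu-ku_{\nu+e_l}\quad(1\le l\le d).
\end{equation}

We claim that
\begin{equation}\label{children}
\sum_{l=0}^d\cJ(u_{\nu+e_l})\preceq2\cJ(u_\nu).
\end{equation}
Put $z_l=u_{\nu+e_l}/u_\nu$, $z=(z_1,\dots,z_d)^\top$, $Q=\diag(z)-zz^\top$ and $M=-k^{-1}\nabla^2\log u_\nu$. Let $E_\nu$ be expectation under the law of $Z$ tilted by $\pi^\nu(x+\sqrt sZ)$, so that $z_l=E_\nu\pi_l$. The matrix $\nabla^2\log u_\nu$ is $E_\nu\nabla^2\log\pi^\nu$ plus a covariance matrix. Hence, with $\pi=(\pi_1,\dots,\pi_d)^\top$,
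\[
0\preceq M\preceq E_\nu[\diag(\pi)-\pi\pi^\top]\preceq Q .
\]
By \eqref{urn}, $\nabla z_l=Me_l$ for $l\ge1$ and $\nabla z_0=-M\one$. Since $Q^{-1}=\diag(z)^{-1}+\one\one^\top/z_0$,
\[
\sum_{l=0}^d\cI(z_l)=MQ^{-1}M\preceq M .
\]
Using $\sum_{l=0}^dz_l=1$, we obtain
\[
\sum_{l=0}^d\cJ(u_\nu z_l)=\cJ(u_\nu)+2u_\nu\sum_{l=0}^d\cI(z_l)\preceq\cJ(u_\nu)+\frac2k\cK(u_\nu).
\]
This proves \eqref{children}.

Let $\alpha(\nu)$ be one of $u_\nu$, $(u_\nu\cJ(u_\nu)[m])^{1/2}$ and $\cJ(u_\nu)[m]$, evaluated at $x$. In each case $\sum_l\alpha(\nu+e_l)\le2\alpha(\nu)$. Give a formal combination $\sum c_\nu u_\nu$ the weight $\sum|c_\nu|\alpha(\nu)$. If its degrees are at most $k$, then by \eqref{urn} the total weight of its $d$ partial derivatives is at most $3k$ times its own weight. So the derivatives of order $n$ of $\psi_j$ have total weight at most $3^n(n+1)!\,\alpha(e_0+e_j)$. The three bounds now follow from \eqref{zero-order} and $\sum_{n\ge0}(n+1)(3/20)^n<3/2$.

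Return to general $h$. The function $\psi_j$ is the convolution of $N(0,s\Sigma/2)$ with a function $u$ satisfying $0\le u\le s^{-1/2}$. For a unit vector $e$, Gaussian integration by parts and H\"older's inequality give
\[
|e^\top\Sigma^{1/2}\nabla\psi_j(x)|=\sqrt{2/s}\,\big|E[\langle e,G\rangle u(x+\sqrt{s/2}\,\Sigma^{1/2}G)]\big|\le Cs^{-5/8}\psi_j(x)^{3/4}.
\]
This is the first bound in \eqref{crudeJ}. Next, $\log\psi_j(x)+x^\top(2s\Sigma)^{-1}x$ is the logarithm of a Laplace transform, so it is convex and $\langle\cK(\psi_j),\Sigma\rangle\le\psi_jd/s$. Finally, \eqref{basic} and $M\preceq\Id$ give $h^2\cJ_j\preceq11\psi_j\Id$. The second bound follows because $\psi_j\le s^{-1/2}$.
\end{proof}

\section{Proofs}\label{sec:proofs}

The distance $\rho$ is unchanged when $F_j$ and $Z_j$ are divided by the same positive number. So in proving the upper bounds we assume that $\mathfrak C$ has unit diagonal.

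\subsection{Proof of Proposition \ref{first-order}}

Take $\Sigma=\mathfrak C$. By Malliavin integration by parts \cite[Theorem 2.9.1]{NP},
\[
\frac d{ds}E\varphi_s(\sqrt{1-s}F-b)=\frac12\sum_{i,j}E\big[\partial_i\psi_j(\sqrt{1-s}F-b)\{\mathfrak C(i,j)-\langle DF_i,-DL^{-1}F_j\rangle_H\}\big].
\]
By \eqref{basic}, the absolute value of this derivative is at most $3g\Delta/(2h\sqrt s)$. Lemma \ref{unsmooth} gives $\rho(F,Z)\le6g\Delta/h+4gh\log(8d)$. It remains to optimize over $h$.\qed

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Reductions}\label{reductions}

It suffices to prove the second assertion for $4\le p\le\Lambda$ and $\varepsilon_p<\infty$. We may assume $\Delta_0\log d\le1/4$, since otherwise the bound is trivial. The variances of the $F_j$ then lie in $[1/2,3/2]$. Proposition \ref{first-order} bounds the distance between $N(0,\Cov(F))$ and $Z$ by $C(1+a_d)\sqrt{\Delta_0\log d}$. The correlation matrix of $F$ differs entrywise from $\mathfrak C$ by at most $C\Delta_0$, so the corresponding values of $a_d$ differ by at most $C$. We may therefore assume that $\mathfrak C=\Cov(F)=\Sigma$ is a correlation matrix.

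We may also assume that $\Sigma$ is nonsingular and that $F$ depends on finitely many Gaussian variables. To see this, condition on the variables attached to finitely many vectors of an orthonormal basis of $H$, add a small independent Gaussian vector, and normalize the variances. By Jensen's inequality, the first two operations do not increase $\varepsilon_p$. The resulting vectors converge to $F$ in $L^2$, and the bound passes to the limit.

Thus $F$ is a function of $B_1$, where $B$ is a Brownian motion in $\R^N$ with filtration $(\mathcal F_t)$. Put
\[
m_{t,j}=E[DF_j\mid\mathcal F_t]\in\R^N,\qquad A_{t,j}=E[D^2F_j\mid\mathcal F_t]\in\R^{N\times N},
\]
and let $m_t$ be the $d\times N$ matrix with rows $m_{t,j}$. These are functions of $B_t$, and the symmetric matrix $A_{t,j}$ is the Jacobian of $m_{t,j}$. The Clark--Ocone formula \cite{Nualart} gives
\[
F=\int_0^1m_t\,dB_t,\qquad dm_{t,j}=A_{t,j}\,dB_t,\qquad\int_0^1E[m_tm_t^\top]\,dt=\Sigma .
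\]
For $u\in C^1$ with bounded gradient and adapted square integrable $\xi$, it also gives
\begin{equation}\label{duality}
E\Big[u(F)\int_0^1\langle\xi_t,dB_t\rangle\Big]=\sum_l\int_0^1E[\partial_lu(F)\langle\xi_t,m_{1,l}\rangle]\,dt .
\end{equation}
This remains true if an independent $\sigma$-field is added to $\mathcal F_0$. In particular, for vector fields $X$ with bounded Jacobian,
\begin{equation}\label{stein}
E[F^\top X(F)]=E\langle\nabla X(F),\Gamma\rangle,\qquad\Gamma=\int_0^1m_tm_1^\top dt .
\end{equation}
For the use of this representation in Stein's method, see \cite{PT}.

Set $\delta=d^{201/p}\varepsilon_p$. We may assume $0<\delta\le1$. We shall prove
\begin{equation}\label{goal}
\rho:=\rho(F,Z)\le Cd^{12/p}g\Lambda\delta .
\end{equation}

\subsubsection{Moment estimates and the initial interval}

\begin{lemma}\label{moments}
Let $v\in\R^d$ and $\sigma_v^2=v^\top\Sigma v$. For $2\le r\le p$,
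\begin{align}
\|m_t^\top v\|_r&\le\|m_t^\top v\|_2+C\sqrt r\,\delta|v|_1,\label{mom1}\\
\|v^\top F\|_p&\le C(\sqrt\Lambda\,\sigma_v+\Lambda\delta|v|_1),\label{mom2}\\
\|v^\top(\Gamma-\Sigma)v\|_2&\le C\delta|v|_1(\sigma_v+\delta|v|_1).\label{mom3}
\end{align}
\end{lemma}

\begin{proof}
Put $\xi_t=m_t^\top v$ and $A_t^v=\sum_jv_jA_{t,j}$. The gradient of $|\xi_t|$ has length at most $\|A_t^v\|_\op$, whose $L^p$ norm is at most $\delta|v|_1$. So \eqref{pisier} gives \eqref{mom1}. Since $\int_0^1\|\xi_t\|_2^2dt=\sigma_v^2$, it then gives \eqref{mom2}. Next,
\[
v^\top(\Gamma-\Sigma)v=\int_0^1\Big\{|\xi_t|^2-E|\xi_t|^2+\int_t^1\langle A_u^v\xi_t,dB_u\rangle\Big\}dt .
\]
By the Gaussian Poincar\'e inequality and It\^o's isometry, its $L^2$ norm is at most
\begin{equation}\label{gamma-bound}
3\int_0^1\sup_{u\ge t}\|A_u^v\xi_t\|_2\,dt .
\end{equation}
H\"older's inequality and \eqref{mom1} with $r=4$ yield \eqref{mom3}.
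\end{proof}

\begin{lemma}\label{initial}
If $h\ge\delta$, then for all $b\in\R^d$ and $s\in[0,1]$,
\[
|E\varphi_s(\sqrt{1-s}F-b)-E\varphi_0(F-b)|\le Cd^2\delta s^{1/4}.
\]
\end{lemma}

\begin{proof}
Put $x=\sqrt{1-s}F-b$ and $b'=(\tau-x)/\sqrt s$. Let $M$ be the symmetric part of $\Gamma-\Sigma$. By \eqref{stein}, the derivative of $E\varphi_s(x)$ in $s$ is $-\frac12E\langle\nabla^2\varphi_s(x),M\rangle$. By Lemma \ref{orthant}(b),
\[
\langle\nabla^2\varphi_s(x),M\rangle=\frac1s\sum_jM_{jj}E[b_j'\Phi_j(b')\mid F]+\sum_{j<l}M'_{jl}\,\partial_l\psi_j(x),
\]
where, with a sign $\varsigma=\pm1$ such that $\varsigma\Sigma_{jl}\ge0$,
\[
M'_{jl}=\varsigma\big\{(1-|\Sigma_{jl}|)(M_{jj}+M_{ll})-M[e_j-\varsigma e_l]\big\}.
\]
As $\Sigma[e_j-\varsigma e_l]=2(1-|\Sigma_{jl}|)\le2\sin^2\theta_{jl}$, \eqref{mom3} gives $\|M_{jj}\|_2\le C\delta$ and $\|M'_{jl}\|_2\le C\delta(\sin\theta_{jl}+h)$.

Let $\kappa$ be the density of $\tau_1+\sqrt{2s}Z_1$. Lemma \ref{orthant}(c) and the inequality $(1+|t|)\phi(t)\le C\phi(t/\sqrt2)$ give
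\[
\psi_j(x)+s^{-1/2}E[|b_j'|\Phi_j(b')\mid F]+\sqrt s\sin\theta_{jl}\,|\partial_l\psi_j(x)|\le C\kappa(x_j).
\]
Together with \eqref{basic}, this yields $(\sin\theta_{jl}+h)|\partial_l\psi_j(x)|\le Cs^{-1/2}\kappa(x_j)$.

If $F_j$ were standard normal, $E\kappa(x_j)$ would be at most one. The law of $F_j$ is within $C\delta$ of $N(0,1)$ in total variation, and $\kappa\le1/h$. Hence $E\kappa(x_j)\le C$. Since also $\kappa\le s^{-1/2}$, we get $\|\kappa(x_j)\|_2\le Cs^{-1/4}$. By the Cauchy--Schwarz inequality, the derivative in $s$ is bounded by $Cd^2\delta s^{-3/4}$. Integration completes the proof.
\end{proof}

Lemmas \ref{initial} and \ref{unsmooth}, with $h=\delta$ and $s=1$, prove \eqref{goal} when $d$ is below any given constant. From now on $d$ is sufficiently large.

\subsubsection{The corrected test function}

Put $s_0=d^{-8}$ and $\gamma=d^{-30}$. Let $s\in[s_0,1]$ and $0<|a|\le c_0h$, where $c_0\le1/320$ is a small universal constant. We recall the construction of \cite[Section 4.2]{HC}. Define $y=y(s,x)$ and $V=V(s,x)$ by
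\[
y_j=x_j-a\log(\psi_j(y)+\gamma),\qquad
V=\varphi_s(y)+a\sum_j\int_0^{\psi_j(y)}\frac u{u+\gamma}\,du .
\]
Let $R=\diag((\psi_j+\gamma)^{-1})$ and $M=\nabla^2\varphi_s$, both evaluated at $y$. By \eqref{basic}, $RM$ has norm at most $3/h$ on $\ell^\infty$. So the equation for $y$ is a contraction, its solution is smooth, and $\nabla y=(\Id+aRM)^{-1}$. It follows that
\begin{equation}\label{y-prop}
|y-x|_\infty\le30|a|\Lambda,\qquad(\nabla y)\one\ge\tfrac12\one,\qquad0\le\sgn(a)\{V-\varphi_s(y)\}\le|a|\Psi(y).
\end{equation}
In the total differential of $V$, the terms containing $d(\psi_j(y))$ cancel. Hence
\[
\partial_jV=\psi_j(y),\qquad\partial_sV=\tfrac12\langle M,\Sigma\rangle,\qquad\nabla^2V=M(\Id+aRM)^{-1}.
\]
The eigenvalues of $R^{1/2}MR^{1/2}$ are those of $RM$, so they lie in $[-3/h,3/h]$. Therefore
\begin{equation}\label{sign}
\sgn(a)(M-\nabla^2V)=|a|MR^{1/2}(\Id+aR^{1/2}MR^{1/2})^{-1}R^{1/2}M\succeq\frac{|a|}2MRM .
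\end{equation}
Here $MRM=\sum_j\cI_j\psi_j/(\psi_j+\gamma)$. By \eqref{crudeJ},
\begin{equation}\label{regularize}
\langle\cI(y)-MRM,\Sigma\rangle\le Cds^{-5/4}\sqrt\gamma\le C .
\end{equation}

We need estimates of all orders for this construction. Recall that $r=h/20$.

\begin{definition}
Let $\cQ$ be a bounded field of nonnegative definite $d\times d$ matrices on $\R^d$. A bounded smooth matrix field $\Theta$ is \emph{dominated by $\cQ$} if both $\Theta$ and $\Theta^\top$ satisfy
\begin{equation}\label{dom}
\sum_k\mn{m^\top\nabla(\Theta e_k)\,m}_{x,r/64}\le C_0h^{-1}\cQ(x)[m]
\end{equation}
for all $x$ and all matrices $m$ with $d$ rows. The constant $C_0$ is the one in the next lemma.
\end{definition}

\begin{lemma}\label{domination}
Put $\tilde\psi_j=\psi_j\circ y$, $\cQ=\sum_j\cJ(\tilde\psi_j)$ and $X=(\nabla\Psi)\circ y$. There are universal constants $c_0,C_0$ such that, for $|a|\le c_0h$,
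\begin{equation}\label{compare}
\tfrac12\cJ\circ y\preceq\cQ\preceq2\cJ\circ y,\qquad|\langle\nabla X-(\nabla^2\Psi)\circ y,\Sigma\rangle|\le C\frac{|a|}h\langle\cJ\circ y,\Sigma\rangle,
\end{equation}
and the fields $h^{-1}\nabla^2V$, $\nabla X$ and $\cQ$ are dominated by $\cQ$.
\end{lemma}

\begin{proof}
Boundedness of the fields follows from \eqref{compare}, \eqref{crudeJ} and the boundedness of $\nabla y$ and of the derivatives of $\varphi_s$. The remaining claims use only the first part of Lemma \ref{analytic}. So, replacing $\varphi_s$ by $h^{-1}\varphi_s(h\,\cdot)$ and $a$ by $a/h$, we may take $h=1$.

Fix $x$ and $m$. Write $\bar\psi_j=\tilde\psi_j(x)$, $J_j=\cJ_j(y(x))[m]$ and $J=\sum_jJ_j$.

\emph{Step 1: the change of variables.} Let $u_n(t)$ be $\max_j\mn{y_j-y_j(x)}_{x,t}$, cut off at order $n$. It is continuous in $t$ and vanishes at zero. Whenever $u_n(t)\le r$, the equation for $y$, \eqref{compose}, Lemma \ref{analytic} and the series for $\log(1+z)$ give $u_n(t)\le t+|a|\log2$. Since $|a|\le r/16$, continuity yields $u_n(r/16)\le r/8$ for every $n$. Thus
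\[
\mn{y_j-y_j(x)}_{x,r/16}\le r/8,\qquad\mn{\tilde\psi_j-\bar\psi_j}_{x,r/16}\le\bar\psi_j/2 .
\]
Abbreviate $\mn\cdot=\mn\cdot_{x,r/32}$. All derivatives of $\tilde\psi_j$ have finite norm, and $1/\tilde\psi_j$ and $1/(\tilde\psi_j+\gamma)$ have norm at most $2/\bar\psi_j$.

Let $\chi$ be either $\varphi_s$ or $\Psi$, with subscripts denoting partial derivatives. Then $\chi_l$ is $\psi_l$ or $\sum_k\partial_k\psi_l$. In the rest of this proof, derivatives of $\chi$ are evaluated at $y(\cdot)$. Lemma \ref{analytic}, at most three uses of \eqref{cauchy}, and \eqref{compose} give
\begin{equation}\label{chi}
\begin{gathered}
\sum_j\mn{\chi_{jl}}+\sum_{j,i}\mn{\chi_{jli}}\le C\bar\psi_l,\qquad\mn{m^\top\nabla^2\chi_l\,m}\le CJ_l,\\
\mn{m^\top\nabla\chi_l}+\sum_j\mn{m^\top\nabla\chi_{jl}}\le C(\bar\psi_lJ_l)^{1/2}.
\end{gathered}
\end{equation}

\emph{Step 2: the chain rule.} Put $\lambda_l=\log(\tilde\psi_l+\gamma)$, $\eta_l=m^\top\nabla\lambda_l$, and
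\[
\alpha_l=\mn{m^\top\nabla\tilde\psi_l}/\bar\psi_l,\qquad\beta_l=\mn{m^\top\nabla^2\tilde\psi_l\,m}.
\]
Then $\mn{\eta_l}\le2\alpha_l$ and $\mn{m^\top\nabla^2\lambda_l\,m}\le2\beta_l/\bar\psi_l+4\alpha_l^2$. Since $y=x-a\lambda$, the composite functions $W_j=\chi_j\circ y$ satisfy
\begin{align}
m^\top\nabla W_j&=m^\top\nabla\chi_j-a\sum_l\chi_{jl}\eta_l,\label{chain1}\\
m^\top\nabla^2W_j\,m&=m^\top\nabla^2\chi_j\,m-a\sum_l\{(m^\top\nabla\chi_{jl})\eta_l^\top+\eta_l(m^\top\nabla\chi_{jl})^\top\}\notag\\
&\quad+a^2\sum_{l,i}\chi_{jli}\eta_l\eta_i^\top-a\sum_l\chi_{jl}\,m^\top\nabla^2\lambda_l\,m.\label{chain2}
\end{align}
By \eqref{chi}, the symmetry of $\chi_{jl}$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{schur}
\sum_j\bar\psi_j^{-1}\Big(\sum_l\mn{\chi_{jl}}\mn{\eta_l}\Big)^2\le C\sum_l\bar\psi_l\alpha_l^2 .
\end{equation}
For $\chi=\varphi_s$ we have $W_j=\tilde\psi_j$. So \eqref{chain1} gives $\sum\bar\psi_l\alpha_l^2\le CJ+Ca^2\sum\bar\psi_l\alpha_l^2$, and the last term is absorbed if $c_0$ is small. Then \eqref{chain2}, \eqref{chi} and $2\alpha_l\alpha_i\le\alpha_l^2+\alpha_i^2$ give, for both choices of $\chi$,
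\[
\sum_j\mn{m^\top(\nabla^2W_j-\nabla^2\chi_j)m}\le C|a|\Big(J+\sum_l\beta_l\Big).
\]
Taking $\chi=\varphi_s$ and absorbing once more, we conclude that, for both choices,
\begin{equation}\label{absorbed}
\sum_l(\bar\psi_l\alpha_l^2+\beta_l)\le CJ,\qquad\sum_j\mn{m^\top(\nabla^2W_j-\nabla^2\chi_j)m}\le C|a|J .
\end{equation}
The terms of order zero in \eqref{chain1}, \eqref{schur} and \eqref{absorbed} give $|\cQ(x)[m]-J|\le C|a|J$. This proves the first part of \eqref{compare}. For $\chi=\Psi$ we have $W=X$, and \eqref{chain1} gives
\begin{equation}\label{DX}
\mn{m^\top(\nabla X-\nabla^2\chi)m}\le|a|\sum_l\mn{m^\top\nabla\chi_l}\mn{\eta_l}\le C|a|J .
\end{equation}
With $m=\Sigma^{1/2}$ this proves the second part.

\emph{Step 3: domination.} By \eqref{chi} and \eqref{absorbed}, $\sum_k\mn{m^\top\nabla^2W_k\,m}\le CJ$. This is \eqref{dom} for $(\nabla W)^\top$, that is, for $\nabla^2V$ and for $(\nabla X)^\top$.

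If $\Theta$ is a Jacobian, then $\nabla(\Theta e_k)=\partial_k\Theta$, so by \eqref{cauchy} it suffices that $\mn{m^\top\Theta m}\le CJ$. This holds for $\nabla X$, by \eqref{DX} and $\nabla^2\Psi=\sum_l\nabla^2\psi_l$. It holds for $\sum_l\nabla^2\tilde\psi_l$ by \eqref{absorbed}.

Finally,
\[
\nabla(\cI(\tilde\psi_l)e_k)=(\partial_k\log\tilde\psi_l)\nabla^2\tilde\psi_l+\nabla\tilde\psi_l\,(\partial_k\nabla\log\tilde\psi_l)^\top .
\]
By \eqref{cauchy}, the left side of \eqref{dom} for $\cI(\tilde\psi_l)$ is at most $C(\beta_l+\bar\psi_l\alpha_l^2)$. Summing over $l$ proves \eqref{dom} for the symmetric field $\cQ=\sum_l\{2\cI(\tilde\psi_l)-\nabla^2\tilde\psi_l\}$.
\end{proof}

\subsubsection{The Stein kernel estimate}

\begin{proposition}\label{key}
Put $S=\Sigma+h^2\Id$. Suppose that $\Theta$ and $\cQ$ are dominated by $\cQ$, and that $\langle\cQ,S\rangle\le d^{20}$ everywhere. If $\delta\le c_1h$ for a small enough universal $c_1$, then
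\[
|E\langle\Theta(F),\Gamma-\Sigma\rangle|\le C\frac\delta h\{E\langle\cQ(F),\Sigma\rangle+1\}.
\]
\end{proposition}

\begin{proof}
For a symmetric matrix $A$, write $A=\bar A+\tilde A$, where $\bar A$ keeps the eigenvalues in $[-\delta,\delta]$ and $\tilde A$ keeps the others. By Jensen's and Markov's inequalities,
\begin{equation}\label{tail}
\big\|\max_k\|\tilde A_{t,k}\|_\op\big\|_4\le(d\,\varepsilon_p^p\,\delta^{4-p})^{1/4}=\delta d^{-50}.
\end{equation}
Write $\hat m=S^{-1/2}m$, so that $\cQ[m]\le d^{20}|\hat m|^2$. Each column $v$ of $S^{-1/2}$ has $\sigma_v\le1$ and $|v|_1\le\sqrt d/h$. Hence \eqref{mom1} gives $\int_0^1\|\hat m_t\|_4^2\,dt\le Cd^2$.

Let $B'$ be an independent copy of $B$, and put $\mathcal G_u=\mathcal F_u\vee\sigma(B')$. For $u\le t$, obtain $m_t^{(u)}$ and $A_t^{(u)}$ from $m_t$ and $A_t=(A_{t,k})_k$ by replacing $B_t$ with $B_u+B_t'-B_u'$. These are $\mathcal G_u$-measurable, and $m_t^{(t)}=m_t$. Define
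\[
\omega(t)=\sup_{u\le t}E\,\cQ(F)[m_t^{(u)}]+d^{-10}(1+\|\hat m_t\|_4^2),\qquad\Omega=\int_0^1\omega(t)\,dt<\infty .
\]

\emph{Step 1: a time-ordered expansion.} Fix $u_0\in[0,1]$. Let $\mu=m_t^{(u)}$ for some $u\le t\wedge u_0$. Let $\mathsf A=(\mathsf A_k)_k$ be $\mathcal G_{u_0}$-measurable, with the law of $A_{t'}$ for some $t'$. We claim that
\begin{equation}\label{claim}
\cT:=E\sum_{j,k,l}\partial_l\Theta_{jk}(F)\langle\mathsf A_k\mu_j,m_{1,l}\rangle\quad\text{satisfies}\quad|\cT|\le C\frac\delta h\{\omega(t)+\omega(u_0)+\Omega\}.
\end{equation}
For $u_0<u_1<\dots<u_n<1$, $\bl=(l_1,\dots,l_n)$ and a random $d\times N$ matrix $m$, put
\[
\Pi_\bl=\bar A_{u_n,l_n}\cdots\bar A_{u_1,l_1},\qquad
\cT_n(m)=E\sum_{\bl,j,k,l}\partial_\bl\partial_l\Theta_{jk}(F)\langle\Pi_\bl\mathsf A_k\mu_j,m^\top e_l\rangle,
\]
where $\partial_\bl=\partial_{l_1}\cdots\partial_{l_n}$. Then $\cT=\cT_0(m_1)$. Decompose
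\[
m_{1,l}=m_{u_n,l}+\tilde m_{u_n,l}+\int_{u_n}^1\bar A_{v,l}\,dB_v,\qquad\tilde m_{u_n,l}=\int_{u_n}^1\tilde A_{v,l}\,dB_v .
\]
The vector $\Pi_\bl\mathsf A_k\mu_j$ is $\mathcal G_{u_n}$-measurable and square integrable. So \eqref{duality} applies to the contribution of the third term, and
\begin{equation}\label{recursion}
\cT_n(m_1)=\cT_n(m_{u_n})+\cT_n(\tilde m_{u_n})+\int_{u_n}^1\cT_{n+1}(m_1)\,du_{n+1}.
\end{equation}

Take $c_1$ so small that $2\delta\le r/64$. Applying \eqref{dom} to a block matrix $(m,m')$ gives
\begin{equation}\label{order-n}
\sum_{\bl,k}|m^\top\partial_\bl\nabla(\Theta e_k)\,m'|_*\le\frac{C_0\,n!}{h(2\delta)^n}(\cQ[m]+\cQ[m']).
\end{equation}
Let $\mathsf a=\max_k\|\mathsf A_k\|_\op$, so that $\|\Pi_\bl\mathsf A_k\|_\op\le\delta^n\mathsf a$. By the duality of the trace and operator norms,
\begin{equation}\label{Tn}
|\cT_n(m)|\le C_0h^{-1}n!\,2^{-n}E\big[\mathsf a\{\cQ(F)[\mu]+\cQ(F)[m]\}\big].
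\end{equation}
Since $\mathsf a\le\delta+\max_k\|\tilde{\mathsf A}_k\|_\op$, \eqref{tail} yields
\begin{equation}\label{good}
|\cT_n(m_{u_n})|\le C_0\frac\delta h\,n!\,2^{-n}\{\omega(t)+\omega(u_n)\}.
\end{equation}

For the second term of \eqref{recursion}, write $\mu=S^{1/2}\hat\mu$. Then $\cT_n(\tilde m_{u_n})$ is the expectation of a linear combination of the $d^{n+3}$ integrals
\[
\int_{u_n}^1\langle\tilde A_{v,l}\Pi_\bl\mathsf A_k\hat\mu_i,dB_v\rangle .
\]
The coefficients are the entries of the matrices $S^{1/2}\partial_\bl\nabla(\Theta e_k)(F)$. By \eqref{order-n} with $m=S^{1/2}$ and $m'=h\Id$, their absolute values sum to at most $Cd^{21}h^{-2}n!(2\delta)^{-n}$. Divide the integrals by the $\mathcal G_{u_n}$-measurable factor $\delta^n\mathsf a|\hat\mu|$, and apply \eqref{maximal} and \eqref{tail}. By the Cauchy--Schwarz inequality, the expected maximum of their absolute values is at most
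\[
C\sqrt{(n+3)\Lambda}\;\delta d^{-50}\,\delta^n\big\|\mathsf a|\hat\mu|\big\|_2\le C\sqrt{(n+3)\Lambda}\;d^{-50}\delta^{n+2}\|\hat m_t\|_4 .
\]
As $\delta\le h$, we get
\begin{equation}\label{bad}
|\cT_n(\tilde m_{u_n})|\le C\frac\delta h\,n!\,2^{-n}\sqrt{n+3}\;\omega(t).
\end{equation}

Now iterate \eqref{recursion}. The simplex of $(u_1,\dots,u_n)$ has volume at most $1/n!$. For $n\ge1$, the integral of $\omega(u_n)$ over it is at most $\Omega/(n-1)!$. By \eqref{Tn}, the integral of the remainder $\cT_n(m_1)$ tends to zero, because $\cQ$ is bounded and $\mathsf a,\mu,m_1\in L^4$. Integrating \eqref{good} and \eqref{bad} and summing over $n$ proves \eqref{claim}.

\emph{Step 2: removing the dependence between $F$ and the directions.} For $u\le t$, the conditional expectation of $m_t^{(u)}m_t^{(u)\top}$ given $B$ is $E[m_tm_t^\top\mid\mathcal F_u]$. By the Clark--Ocone formula, its $(j,k)$ entry is
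\[
E\langle m_{t,j},m_{t,k}\rangle+\int_0^u\big\langle E[A_{t,k}m_{t,j}+A_{t,j}m_{t,k}\mid\mathcal F_v],dB_v\big\rangle .
\]
Apply \eqref{duality}, and represent the conditional expectation in the integrand by $(m_t^{(v)},A_t^{(v)})$. For each $v$ this produces two terms of the form \eqref{claim} with $u_0=v$, one for $\Theta$ and one for $\Theta^\top$. Hence
\begin{equation}\label{decouple}
\big|E\big\langle\Theta(F),m_t^{(u)}m_t^{(u)\top}-E[m_tm_t^\top]\big\rangle\big|\le C\frac\delta h\{\omega(t)+\Omega\}.
\end{equation}
Use this with $\Theta=\cQ$, take the supremum over $u$, and integrate in $t$. We obtain $\Omega\le E\langle\cQ(F),\Sigma\rangle+C+C\delta\Omega/h$. For small $c_1$, it follows that $\Omega\le2E\langle\cQ(F),\Sigma\rangle+C$.

\emph{Step 3: conclusion.} We have
\[
\Gamma-\Sigma=\int_0^1\{m_tm_t^\top-E[m_tm_t^\top]\}\,dt+\int_0^1m_t(m_1-m_t)^\top dt .
\]
By \eqref{decouple} with $u=t$, the first integral contributes at most $C\delta\Omega/h$. The $(j,k)$ entry of $m_t(m_1-m_t)^\top$ is $\int_t^1\langle A_{v,k}m_{t,j},dB_v\rangle$. By \eqref{duality} and \eqref{claim} with $(\mu,\mathsf A,u_0)=(m_t,A_v,v)$, the second integral also contributes at most $C\delta\Omega/h$.
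\end{proof}

\subsubsection{Completion of the proof}\label{completion}

Take $|a|=K_1\delta$ and $h=K_2\delta$, with large constants $K_1,K_2$ chosen below. We may assume $h\Lambda\le1$, since otherwise \eqref{goal} is trivial. Let $w\ge30|a|\Lambda$, and let $\vartheta$ be uniform on $[-w,w]$. Take $F,Z,\tau,\vartheta$ independent. Fix $b\in\R^d$, and for $s\in[s_0,1]$ put
\[
x_s=\sqrt{1-s}F-b+\vartheta\one,\qquad y_s=y(s,x_s),\qquad\mathcal E(s)=EV(s,x_s).
\]
For $s<1$ write
\[
I(s)=E\langle\cI(y_s),\Sigma\rangle,\qquad J(s)=E\langle\cJ(y_s),\Sigma\rangle,\qquad\eta(s)=\frac{E|F^\top\nabla\Psi(y_s)|}{\sqrt{1-s}} .
\]

\emph{A differential inequality.} The field $\cQ$ of Lemma \ref{domination} satisfies $\langle\cQ,S\rangle\le Cd^{14}\le d^{20}$ by \eqref{crudeJ}. Domination is preserved when both fields are composed with a translation and a dilation by $\sqrt{1-s}\le1$. So Proposition \ref{key} applies at $x_s$, conditionally on $\vartheta$. By \eqref{stein},
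\[
\mathcal E'(s)=\tfrac12E\langle\nabla^2\varphi_s(y_s)-\nabla^2V(s,x_s),\Sigma\rangle-\tfrac12E\langle\nabla^2V(s,x_s),\Gamma-\Sigma\rangle .
\]
Hence \eqref{sign}, \eqref{regularize} and Proposition \ref{key} with $\Theta=h^{-1}\nabla^2V$ give
\[
\sgn(a)\mathcal E'(s)\ge\tfrac14|a|\{I(s)-C\}-C_1\delta\{J(s)+1\}.
\]
Next, $|E\langle\nabla X(x_s),\Gamma\rangle|\le\eta(s)$ by \eqref{stein}. From $\cJ=2\cI-\nabla^2\Psi$, \eqref{compare} and Proposition \ref{key} with $\Theta=\nabla X$, we get
\[
J(s)\le2I(s)+\eta(s)+C_2\frac{|a|+\delta}h\{J(s)+1\}.
\]
The constants $C_1,C_2$ do not depend on $K_1,K_2$. Set $K_1=16C_1$. Choose $K_2$ so that $|a|\le c_0h$, $\delta\le c_1h$ and $C_2(|a|+\delta)\le h/2$. Then $J\le4I+2\eta+1$. The terms in $I(s)$ cancel, and
\begin{equation}\label{diff}
\sgn(a)\mathcal E'(s)\ge-C\delta\{1+\eta(s)\}.
\end{equation}

\emph{The bound on $\eta$.} Put $U=(y_s+\sqrt sZ-\tau)_\vee$ and $U_0=(\sqrt{1-s}F+\sqrt sZ-\tau-b)_\vee$. By \eqref{y-prop}, $|U-U_0|\le2w$, and $U$ increases in $\vartheta$ with slope at least $1/2$. Replacing $F$ by an independent copy of $Z$ changes the distribution function of $U_0$ by at most $\rho$. So for $z\in\R$ and $0<t\le w$, \eqref{anti} gives
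\[
P(z<U\le z+t)\le\frac twP(z-2w<U_0\le z+3w)\le g't,\qquad g'=5g+\frac{2\rho}w .
\]
By subdivision, $P(z<U\le z+t)\le g't$ for all $t>0$. Letting $t\to0$ and using \eqref{rep} and Fatou's lemma, we also get $E\Psi(y_s)\le g'$. Hence the function $\mathcal R$ of Lemma \ref{direction} satisfies $E\mathcal R(y_s)\le Cg'\Lambda/\sqrt s$.

That lemma gives $|F^\top\nabla\Psi(y_s)|\le C\Xi\,\mathcal R(y_s)$, where
\[
\Xi=\max_{j,l}\frac{|F_j+F_l|}{\sqrt{\Lambda(1+\Sigma_{jl})}+h\Lambda}.
\]
By \eqref{mom2}, $E\Xi^p\le C_3^pd^2$ for a constant $C_3$. With $K=C_3d^{12/p}$, this gives $E[\Xi;\Xi>K]\le Kd^{-10}$. Since $\mathcal R\le Cd^{10}$,
\[
\eta(s)\le\frac{Cd^{12/p}g'\Lambda}{\sqrt{s(1-s)}} .
\]
Integrating \eqref{diff}, we obtain
\begin{equation}\label{integrated}
\sgn(a)\{\mathcal E(s_0)-\mathcal E(1)\}\le Cd^{12/p}g'\Lambda\delta .
\end{equation}

\emph{The endpoints.} Let $a>0$. By \eqref{y-prop}, \eqref{basic} and the monotonicity of $\varphi_s$,
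\[
\mathcal E(s_0)\ge E\varphi_{s_0}(\sqrt{1-s_0}F-b-2w\one),\qquad\mathcal E(1)\le\varphi_1(-b-2w\one)+5gw .
\]
For $a<0$ the reverse inequalities hold with $-w$ in place of $w$. As $b$ is arbitrary, \eqref{integrated} yields
\[
\sup_b|E\varphi_{s_0}(\sqrt{1-s_0}F-b)-\varphi_1(-b)|\le Cd^{12/p}g'\Lambda\delta+5gw .
\]
By Lemma \ref{initial}, passing from $s_0$ to $0$ costs at most $Cd^2\delta s_0^{1/4}=C\delta$. Lemma \ref{unsmooth} now gives
\[
\rho\le C_4d^{12/p}\Lambda\delta\Big(g+\frac\rho w\Big)+10gw,
\]
where $C_4$ does not depend on $w$. The choice $w=\max\{2C_4d^{12/p}\Lambda\delta,\,30|a|\Lambda\}$ proves \eqref{goal}, and hence the theorem.\qed

\subsection{Proof of Theorem \ref{chaos}}

Constants may now depend on $q$. The reductions of Section \ref{reductions} apply, because projecting a kernel onto a subspace does not increase $\|\cdot\|_\op$. Put
\[
\varepsilon_*=\max_j\sum_{k=2}^q\Lambda^{(k-2)/2}\|f_{j,k}\|_\op,\qquad p=\Lambda,\qquad\delta=K_0\varepsilon_*,
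\]
with a large constant $K_0$. Again we may assume $0<\delta\le1$, and it suffices to prove \eqref{goal}. Lemma \ref{initial} and Section \ref{completion} use the definition of $\delta$ only through \eqref{mom2}, \eqref{mom3} and Proposition \ref{key}. We verify these three statements.

\emph{A multiplier bound.} Let $\xi$ take values in $\R^N\otimes\R^{N'}$, with entries in the sum of the Wiener chaoses of $B$ of order at most $2q\Lambda$. We claim that
\begin{equation}\label{multiplier}
\|(A_{t,j}\otimes\Id)\xi\|_2\le C_5\varepsilon_*\|\xi\|_2 .
\end{equation}
The matrix $A_{t,j}$ is a sum over $k$ of multiple integrals of order $k-2$. Their kernels are $k(k-1)f_{j,k}$ times indicators of $[0,t]$ in the time variables. Apply one such integral to the component $\xi_n$ of $\xi$ in the $n$th chaos. The product formula \cite[Theorem 2.7.10]{NP} gives terms indexed by $0\le i\le n\wedge(k-2)$. Counting the matrix product, the $i$th term contracts $i+1\le k-1$ indices of $f_{j,k}$. The indicators and the symmetrization do not increase norms, so this term has $L^2$ norm at most
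\[
k(k-1)\,i!\binom{k-2}i\binom ni\sqrt{\frac{(n+k-2-2i)!}{n!}}\,\|f_{j,k}\|_\op\|\xi_n\|_2\le C(n+1)^{(k-2)/2}\|f_{j,k}\|_\op\|\xi_n\|_2 .
\]
For fixed $k$ and $i$, different values of $n$ give orthogonal terms. This proves \eqref{multiplier}.

\emph{The moment estimates.} Use the notation of the proof of Lemma \ref{moments}. The bound \eqref{mom3} follows from \eqref{gamma-bound} and \eqref{multiplier}. Let $r$ be an even integer in $[\Lambda,\Lambda+2]$. Applying \eqref{multiplier} successively to each factor of $\xi_t^{\otimes r/2}$ gives $\|A_t^v\xi_t\|_r\le C_5\varepsilon_*|v|_1\|\xi_t\|_r$. By \eqref{pisier} for the function $|\xi_t|^2$,
\[
\|\xi_t\|_r^2\le\big\||\xi_t|^2\big\|_r\le\|\xi_t\|_2^2+C\sqrt r\,\delta|v|_1\|\xi_t\|_r .
\]
This yields \eqref{mom1} for this $r$, and hence \eqref{mom2}.

\emph{The Stein kernel estimate.} Use the notation of the proof of Proposition \ref{key}. By the spectral theorem, $|\tilde A\xi|\le\delta^{1-n}|A^n\xi|$ for $n\ge1$. Take $n=\lceil\Lambda\rceil$ and $K_0=e^{50}(1+C_5)$. Applying \eqref{multiplier} $n$ times gives
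\[
\|\tilde A_{u,k}\hat m_t^\top\|_2\le\delta d^{-50}\|\hat m_t\|_2\qquad(0\le t,u\le1).
\]
Since $F$ has degree at most $q$, we have $E[m_tm_t^\top]\preceq E[m_1m_1^\top]\preceq q\Sigma$. In particular, $\|\hat m_t\|_2^2\le qd$.

No expansion is needed in this case. Put $\Omega'=1+\sup_{u\le t\le1}E\,\cQ(F)[m_t^{(u)}]$. Every pair $(\mu,\mathsf A)$ used in Steps 2 and 3 has the joint law of some $(m_t,A_u)$. Split $\mathsf A_k=\bar{\mathsf A}_k+\tilde{\mathsf A}_k$ in the definition of $\cT$. Use \eqref{order-n} with $n=0$, taking $(m,m')=(\mu,m_1)$ for the first part and $m=m'=S^{1/2}$ for the second. This gives
\[
|\cT|\le C\frac\delta h\Omega'+\frac{Cd^{20}}h\sum_k\|\tilde{\mathsf A}_k\hat\mu^\top\|_2\|\hat m_1\|_2\le C\frac\delta h\Omega' .
\]
Step 2 now yields $\Omega'\le1+qE\langle\cQ(F),\Sigma\rangle+C\delta\Omega'/h$, and the last term is absorbed if $c_1$ is small. Step 3 then gives the conclusion of Proposition \ref{key}.\qed

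\subsection{Proof of Proposition \ref{lower}}

We index the coordinates by pairs, as in the lower bounds of \cite{CCKK26} for independent sums. Put $n=\lfloor\sqrt d\rfloor$ and $\kappa=\sqrt{\log(ek)}$. Let $G_1,\dots,G_k,\xi_1,\dots,\xi_n$ be independent standard normal variables. Consider
\[
F_{(i,j)}=G_i+t\chi(\xi_j),\qquad Z_{(i,j)}=G_i+t\sigma\xi_j,
\]
and repeat a coordinate to reach dimension $d$. The function $\chi$ and the numbers $\sigma,t_0,u$ are chosen as follows.
\begin{enumerate}
\item[(a)] $\chi(x)=(x-\sqrt{\log n})_+^2-E(\xi_1-\sqrt{\log n})_+^2$, $\sigma=\|\chi(\xi_1)\|_2$, $t_0=\varepsilon n^{1/(2p)}/2$ and $u=c\log n$.
\item[(b)] $\chi$ is the $q$th Hermite polynomial, $\sigma=\sqrt{q!}$, $t_0=\varepsilon$ and $u=c(\log n)^{q/2}$.
\item[(c)] $\chi(x)=x$, $\sigma=0$, $t_0=\varepsilon$ and $u=c\sqrt{\log n}$.
\end{enumerate}
Take $t=\min\{t_0,1/(\kappa u)\}$. Then $t\sqrt{\log n}\le C$, so $1+a_d\asymp\kappa$.

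Let $\Upsilon$ be the distribution function of $\max_iG_i$, and let $x_0$ be its median. By \eqref{anti}, $\Upsilon'\le C\kappa$. Mills' ratio gives $\Upsilon'(x_0)\ge c\kappa$, because $P(G_1>x_0)\asymp1/k$ and $1+x_0\asymp\kappa$. As $\Upsilon$ is log-concave, $\Upsilon(x_0-z)\le1/2-c\kappa z$ for $0\le z\le1/\kappa$.

Let $U=\max_j\chi(\xi_j)$. Then $EU_-\le C$. For large $n$, $\max_j\xi_j\ge1.2\sqrt{\log n}$ with probability at least $1/2$, and so $P(U\ge u)\ge1/2$. It follows that
\begin{align*}
P(F_\vee\le x_0)&=E\Upsilon(x_0-tU)\le\tfrac12-c\kappa tu+C\kappa t,\\
P(Z_\vee\le x_0)&\ge\tfrac12-C\kappa t\sigma\sqrt{\log n}.
\end{align*}
For large $d$, the difference is at least $c\kappa tu=c\min\{1,\kappa t_0u\}$ in all three cases. This is the required order, since $n\ge d^{1/3}$. Dividing both vectors by $(1+t^2\sigma^2)^{1/2}\ge1$ gives $Z$ unit variances and leaves the distance unchanged.

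It remains to check the side conditions. In (a), $\varepsilon_p\le2tP(\xi_1>\sqrt{\log n})^{1/p}\le\varepsilon$. In (c), $\Delta=\Delta_0=t^2\le\varepsilon^2$. In (b), replace $G_i$ in the definition of $F$ by $(q!M)^{-1/2}\sum_{l\le M}\chi(\xi_{il})$, with further independent standard normal variables $\xi_{il}$. The coordinates then lie in the $q$th chaos and have the same covariance matrix as before. Their kernels have operator norm at most $t\vee(q!M)^{-1/2}$. By the central limit theorem, all requirements hold for large $M$.\qed

\end{document}
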